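\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\bI}{\overline{\mathcal I}}
\newcommand{\ce}{\mathcal{CE}^\Omega_T}
\newcommand{\vv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathsf{Leb}_\Omega}
\newcommand{\Wz}{W^{1,2}_0(\Omega)}
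\newcommand{\one}{\mathbf 1}
\newcommand{\HL}{\mathsf M}

\title[Slopes and gradient flows with Dirichlet boundary data]{Slopes and gradient flows of internal energies with Dirichlet boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gradient flows, Dirichlet boundary conditions, porous medium equation, metric slope}

\begin{document}

\begin{abstract}
We characterise the solutions of non-linear diffusion equations with constant Dirichlet data as the curves of maximal slope of an internal energy in the transport distance of Figalli and Gigli. The underlying bounded open set is arbitrary, and the dissipation need not be convex. This extends a theorem of Erbar and Meglioli, which covers porous medium exponents up to $3/2$ on Lipschitz domains, to all exponents. We also show that the squared relaxed slope equals the dissipation. The same identity had been conjectured for the local slope. On Lipschitz domains we prove that it holds for every porous medium equation, and that for the heat equation it holds if and only if the dimension is at most two. In dimension three and higher we find necessary and sufficient conditions on the non-linearity.
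\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a non-empty bounded open set and let $\lambda\ge0$. This paper is about the problem
\begin{equation}\label{eq:NLD}
\begin{cases}
\partial_t\rho=\Delta L_F(\rho)&\text{in }\Omega\times(0,\infty),\\
\rho(0,\cdot)=\rho_0&\text{in }\Omega,\\
\rho=\lambda&\text{on }\partial\Omega\times(0,\infty),
\end{cases}
\end{equation}
where $L_F(r)=rF'(r)-F(r)$ is the pressure of a convex function $F$ that is minimal at $\lambda$. With no-flux boundary conditions, such equations are Wasserstein gradient flows of the internal energy $\cF(\rho\Leb)=\int_\Omega F(\rho)\,dx$, see \cite{JKO,Otto,AGS}. To treat Dirichlet conditions, Figalli and Gigli \cite{FG} allowed mass to be exchanged with the boundary. Write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and let $\mM_2(\Omega)$ be the set of non-negative Borel measures on $\Omega$ with $\int\delta^2d\mu<\infty$. Their distance is
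\[
Wb_2(\mu,\nu)^2:=\inf\Big\{\int_{\overline\Omega\times\overline\Omega}|x-y|^2d\gamma\ :\ \gamma\ge0,\ (\pi^1_\#\gamma)|_\Omega=\mu,\ (\pi^2_\#\gamma)|_\Omega=\nu\Big\}.
\]
They proved that the minimising movement scheme for the entropy in this distance converges to the heat equation with constant boundary value. Kim, Koo and Seo \cite{KKS} treated the porous medium equation $\partial_t\rho=\Delta\rho^\alpha$, $\alpha>1$. They also showed that the limits of the scheme satisfy the maximal slope inequality for the relaxed slope.

Erbar and Meglioli \cite[Thm.~1.1]{EM} obtained an equivalence: the curves of maximal slope for the relaxed slope are exactly the weak solutions of \eqref{eq:NLD}. They require a Lipschitz boundary and a concavity condition which, for power laws, means $\alpha\le 3/2$. Our first aim is to remove both restrictions. Our second aim is to compute the slope of $\cF$, a problem left open in \cite{FG,EM}.
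\medskip

We now state the results. The local slope is
\[
|\partial\cF|(\mu):=\limsup_{\nu\to\mu}\frac{(\cF(\mu)-\cF(\nu))_+}{Wb_2(\mu,\nu)},
\]
with value $+\infty$ if $\cF(\mu)=+\infty$. The relaxed slope $|\partial^-\cF|(\mu)$ is the infimum of $\liminf_n|\partial\cF|(\mu_n)$ over all sequences converging vaguely to $\mu$. We set $G(r):=\int_0^r\sqrt sF''(s)\,ds$ and use the dissipation functional of \cite{EM},
\[
\bI(\mu):=\begin{cases}\int_\Omega|\nabla G(\rho)|^2dx&\text{if $\mu=\rho\Leb$ and }G(\rho)-G(\lambda)\in\Wz,\\+\infty&\text{otherwise.}\end{cases}
\]
Throughout the paper,
\[
p=\frac{2d}{d-2}\ \text{ if }d\ge3,\qquad p\in(2,\infty)\text{ is arbitrary but fixed if }d\le2 .
\]
Our standing hypothesis is Assumption \ref{ass:F}. Besides strict convexity, superlinearity and a normalisation at $\lambda$, it only asks that $G$ be finite and grow faster than $r^{1/p}$. The statements about the \emph{local} slope involve four further conditions, each of which asks for the existence of a constant $C$:
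\begin{align}
\int_\Omega\frac{f^2}{\delta^2}\,dx&\le C\int_\Omega|\nabla f|^2dx&&\text{for all }f\in\Wz,\tag{H}\label{H}\\
G(r)\,r^{-1/p}&\le C\,G(R)\,R^{-1/p}&&\text{for all }0<r\le R,\tag{M}\label{M}\\
F&\le C\,L_F&&\text{on }[\lambda,\lambda+1],\tag{B$_0$}\label{B0}\\
F&\le C\,L_F&&\text{on }[\lambda+1,\infty).\tag{B$_\infty$}\label{Binf}
\end{align}
Hardy's inequality \eqref{H} holds on Lipschitz domains and on simply connected planar domains \cite{Anc}. For $d\ge3$, \eqref{M} is McCann's condition up to a multiplicative constant, see Remark \ref{rem:M}. Condition \eqref{B0} is automatic when $\lambda>0$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be any bounded open set and let $F$ satisfy Assumption \ref{ass:F}. Then $|\partial^-\cF|^2=\bI$ on $\mM_2(\Omega)$. Every absolutely continuous curve $(\mu_t)_{t\in[0,T]}$ in $(\mM_2(\Omega),Wb_2)$ with $\cF(\mu_0)<\infty$ satisfies
\[
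\mathcal L_T(\mu):=\cF(\mu_T)-\cF(\mu_0)+\frac12\int_0^T\Big[|\mu'|^2(t)+|\partial^-\cF|^2(\mu_t)\Big]dt\ \ge0 .
\]
Equality holds exactly when $\mu_t=\rho_t\Leb$ and $(\rho_t)$ is a weak solution of \eqref{eq:NLD}.

If \eqref{H}, \eqref{M} and \eqref{B0} hold, both assertions on $\mathcal L_T$ remain true with the local slope $|\partial\cF|$ in place of $|\partial^-\cF|$.
\end{theorem}

Here $|\mu'|$ is the metric derivative. The class of solutions is that of \cite[Thm.~1.1]{EM}, see Definition \ref{def:weak}. The whole theorem, including its last sentence, applies to the heat equation with $\lambda>0$ and to all porous medium equations with $\lambda\ge0$, on Lipschitz domains of any dimension.
\medskip

The second result concerns the identity
\begin{equation}\label{eq:conj}
|\partial\cF|^2(\mu)=\bI(\mu).
\end{equation}
The inequality ``$\ge$'' is proved in \cite[Prop.~5.19]{EM}, and equality is conjectured in \cite[Rem.~5.20]{EM}. Quattrocchi \cite{Qua} proved \eqref{eq:conj} for the entropy on an interval, also in the presence of a potential, and expected it to hold in higher dimension. By Theorem \ref{thm:main}, the validity of \eqref{eq:conj} for all $\mu$ is equivalent to the lower semicontinuity of $|\partial\cF|$.

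\begin{theorem}\label{thm:slope}
Let $\Omega$ satisfy \eqref{H} and let $F$ satisfy Assumption \ref{ass:F}.
\begin{enumerate}
\item[(a)] Let $d\ge3$. Then \eqref{eq:conj} holds for all $\mu\in\mM_2(\Omega)$ if and only if $F$ satisfies \eqref{M}, \eqref{B0} and \eqref{Binf}.
\item[(b)] Let $d\le2$ and assume \eqref{M}. Then \eqref{eq:conj} holds for all $\mu\in\mM_2(\Omega)$ if and only if $F$ satisfies \eqref{B0}.
\item[(c)] In every dimension, \eqref{M} and \eqref{B0} imply \eqref{eq:conj} for all $\mu$ with bounded density.
\end{enumerate}
\end{theorem}

The hypotheses of \cite{EM} imply \eqref{H} and \eqref{M}, so this decides the conjecture in all cases. The porous medium energies satisfy all three conditions on $F$, whereas the entropy violates \eqref{Binf}. Hence \emph{the conjecture is true for the porous medium equation in every dimension and for the heat equation in dimensions one and two, and it is false for the heat equation when $d\ge3$.}

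The obstruction is easy to describe. Take a bump of large height $H$ and radius $r$, at distance of order $r$ from $\partial\Omega$. Its Fisher information is of order $Hr^{d-2}$. Moving it to the boundary lowers the entropy by about $r^dH\log H$, at a cost of about $(Hr^{d+2})^{1/2}$. The squared quotient exceeds the Fisher information by the factor $\log^2H$. If $d\ge3$, a single density of finite Fisher information can contain a sequence of such bumps with $H\to\infty$ arbitrarily fast.
\medskip

Let us indicate how the positive results are proved. As in \cite{EM}, Theorem \ref{thm:main} rests on a chain rule for $\cF$. There, the concavity condition makes $\bI$ convex, so that it does not increase under mollification. We use instead that the gradient of a mollified density is controlled by the dissipation wherever the mollified density stays in a compact subset of $(0,\infty)$ (Lemma \ref{lem:moll}). This is enough to renormalise the continuity equation in the sense of DiPerna and Lions \cite{DL}. Near $\partial\Omega$ we use cut-off functions built from the curve itself, so no regularity of the boundary is needed.

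For the upper bound on the local slope, geodesic convexity is not available \cite[Rem.~3.4]{FG}. We bound $\cF(\mu)-\cF(\nu)$ by the integral of an explicit function against a transport plan (Lemma \ref{lem:basic}). Pairs of points with comparable densities produce the main term. They are handled by the pointwise inequality between a Sobolev function and the maximal function of its gradient \cite{Haj}, whose use in transport problems is familiar from \cite{CDL}. The remaining interior pairs are negligible by an estimate proved in Appendix \ref{app:A}, and the exchange with the boundary is controlled by Hardy's inequality.
\medskip

We close with some related work. For the usual Wasserstein distance on smooth non-convex domains, the slope of the entropy was identified by Lierl and Sturm \cite{LS}, and chain rules were obtained by Casteras, Flaim and Monsaingeon \cite{CFM} through regularisation by the Neumann heat flow. Renormalisation under a bound on the dissipation also appears in the work of Fehrman and Gess \cite{FeG} on the skeleton equation. A conjecture similar to \eqref{eq:conj} is made in \cite{CMS} for sticky-reflecting diffusions. Gw\'o\'zd\'z \cite{Gw} showed that the Dirichlet heat flow does not satisfy an evolution variational inequality in $Wb_2$, so this stronger notion of gradient flow is not available. We do not treat the drifts and non-constant boundary data considered in \cite{Qua}, nor the question of how far \eqref{M} can be relaxed when $d\le2$.

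\subsection*{Organization of the paper}
Section \ref{sec:space} describes absolutely continuous curves over a general open set. Section \ref{sec:gf} contains the chain rule and the results on the relaxed slope. Section \ref{sec:local} treats the local slope and completes the proofs of both theorems. The appendices supply a transport estimate, and the existence and boundedness of weak solutions.

\section{The space $(\mM_2(\Omega),Wb_2)$ and its absolutely continuous curves}\label{sec:space}

We use the following facts from \cite[Sec.~2]{FG}, valid for any bounded open set. The space $(\mM_2(\Omega),Wb_2)$ is a complete metric space. Convergence in it implies vague convergence, that is, convergence against $C_c(\Omega)$. The sets $\{\mu:\mu(\Omega)\le m\}$ are compact. Optimal plans exist, and we always choose them without mass on $\partial\Omega\times\partial\Omega$.

Integrating Taylor's formula for $\varphi(y)-\varphi(x)$ against an optimal plan gives
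\begin{equation}\label{eq:taylor}
\Big|\int\varphi\,d(\nu-\mu)\Big|\le\|\nabla\varphi\|_{L^2(\mu)}Wb_2(\mu,\nu)+\|D^2\varphi\|_\infty Wb_2(\mu,\nu)^2,\qquad\varphi\in C_c^\infty(\Omega).
\end{equation}

\begin{definition}
We write $(\mu,\vv)\in\ce$ if $\mu:[0,T]\to\mM_2(\Omega)$ is vaguely continuous, $\vv$ is a Borel vector field with $\int_0^T\|\vv_t\|^2_{L^2(\mu_t)}dt<\infty$, and $\partial_t\mu+\nabla\cdot(\mu\vv)=0$ in the sense of distributions in $\Omega\times(0,T)$.
\end{definition}

An absolutely continuous curve is called $2$-absolutely continuous if $|\mu'|\in L^2(0,T)$. For Lipschitz domains the next statement is contained in \cite[Thm.~3.4]{EM}. We use that case to obtain the general one.

\begin{proposition}\label{prop:ac}
If $(\mu,\vv)\in\ce$, then $\mu$ is $2$-absolutely continuous and $|\mu'|(t)\le\|\vv_t\|_{L^2(\mu_t)}$ for a.e.\ $t$. Conversely, for every $2$-absolutely continuous curve there is $\vv$ with $(\mu,\vv)\in\ce$ for which equality holds a.e.
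\end{proposition}

\begin{proof}
Let $(\mu,\vv)\in\ce$ and $s<t$. Exhaust $\Omega$ by increasing smooth open sets $\Omega_n\Subset\Omega$. Each has finitely many components, with disjoint closures, and $(\mu,\vv)$ solves the continuity equation in each of them. The result for Lipschitz domains, applied to each component, gives a plan $\gamma_n$ on $\overline\Omega_n\times\overline\Omega_n$ whose marginals agree with $\mu_s$ and $\mu_t$ in $\Omega_n$ and whose cost is at most $(t-s)\int_s^t\|\vv_r\|^2_{L^2(\mu_r)}dr$.

Every compact subset of $X=(\overline\Omega\times\overline\Omega)\setminus(\partial\Omega\times\partial\Omega)$ lies in $(K\times\overline\Omega)\cup(\overline\Omega\times K)$ for a compact $K\subset\Omega$. For large $n$ this set has $\gamma_n$-measure at most $\mu_s(K)+\mu_t(K)$. Hence a subsequence converges against $C_c(X)$. The limit is admissible for $(\mu_s,\mu_t)$, because $\varphi(x)$ and $\varphi(y)$ belong to $C_c(X)$ for $\varphi\in C_c(\Omega)$. The cost is lower semicontinuous, so
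\begin{equation}\label{eq:action}
Wb_2(\mu_s,\mu_t)^2\le(t-s)\int_s^t\|\vv_r\|^2_{L^2(\mu_r)}dr .
\end{equation}
This implies the first assertion.

Now let $\mu$ be $2$-absolutely continuous, so that $\int_0^{T-h}Wb_2(\mu_t,\mu_{t+h})^2dt\le h^2\int_0^T|\mu'|^2dt$. For $\varphi\in C_c^\infty(\Omega\times(0,T))$, \eqref{eq:taylor} yields
\[
\Big|\int_0^T\!\!\int\partial_t\varphi\,d\mu_tdt\Big|=\lim_{h\searrow0}\frac1h\Big|\int_0^{T-h}\!\!\int\varphi_t\,d(\mu_t-\mu_{t+h})dt\Big|\le\|\nabla\varphi\|_{L^2(\mu_tdt)}\big\||\mu'|\big\|_{L^2(0,T)}.
\]
The Riesz theorem provides $\vv$ with $(\mu,\vv)\in\ce$ and $\int_0^T\|\vv_t\|^2_{L^2(\mu_t)}dt\le\int_0^T|\mu'|^2dt$. The first assertion then forces equality for a.e.\ $t$.
\end{proof}

\section{Non-linear diffusion on general open sets as a gradient flow}\label{sec:gf}

\subsection{Internal energy and dissipation}
The following is assumed in the rest of the paper.

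\begin{assumption}\label{ass:F}
The function $F:[0,\infty)\to[0,\infty)$ has these properties:
\begin{enumerate}
\item[(i)] it is continuous, of class $C^2$ with $F''>0$ on $(0,\infty)$, and $F(r)/r\to\infty$ as $r\to\infty$;
\item[(ii)] $F(\lambda)=F'(\lambda)=0$, where the derivative is one-sided if $\lambda=0$;
\item[(iii)] $G$ is finite and $G(r)^p/r\to\infty$ as $r\to\infty$.
\end{enumerate}
\end{assumption}

Thus $G$ is an increasing homeomorphism of $[0,\infty)$, and $L_F'(r)=\sqrt r\,G'(r)$. We put $\cF(\mu)=+\infty$ if $\mu$ is not absolutely continuous. By convexity and superlinearity, $\cF$ is vaguely lower semicontinuous and its sublevels have bounded mass. Lower semicontinuity implies that $|\partial\cF|$ is a Borel function.

\begin{remark}
In \cite[Assumption 5.1]{EM} one has (i) and the bound $\sqrt r\le C(1+G(r))$, which is stronger than (iii). In addition, $F$ is doubling and $h(r)=(\sqrt rF''(r))^{-2}$ is concave. The equality $F'(\lambda)=0$ follows from minimality if $\lambda>0$. For $\lambda=0$ it is not listed in \cite{EM}, but it is used there in the proof of the chain rule.

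If $h$ is concave, then $h(r)/r$ is non-increasing, so $rF''(r)$ is non-decreasing. Then $s\mapsto G(s^2)$ is convex, $G(r)/\sqrt r$ is non-decreasing, and \eqref{M} holds.

The model cases are
\[
F(r)=\frac{r^\alpha-\alpha\lambda^{\alpha-1}r}{\alpha-1}+\lambda^\alpha\quad(\alpha>1,\ \lambda\ge0),\qquad F(r)=r\log\frac r\lambda-r+\lambda\quad(\alpha=1,\ \lambda>0).
\]
Here $L_F(r)=r^\alpha-\lambda^\alpha$ and $G$ is a multiple of $r^{\alpha-1/2}$. Assumption \ref{ass:F}, \eqref{M} and \eqref{B0} always hold, and \eqref{Binf} holds exactly when $\alpha>1$.
\end{remark}

\begin{remark}\label{rem:M}
Let $P(r):=L_F(r)+F(0)=\int_0^r\sqrt s\,G'(s)ds$. Then
\begin{equation}\label{eq:PG}
\frac{P(r)}{\sqrt r}\le G(r)\le\frac{P(r)}{\sqrt r}+\frac12\int_0^rP(s)s^{-3/2}ds .
\end{equation}
Hence \eqref{M} holds if $P(r)r^{-1/2-1/p}$ is non-decreasing up to a constant factor. The converse is also true, since \eqref{M} gives $G(cr)\le G(r)/2$ for some $c\in(0,1)$, and thus $P(r)\ge\sqrt{cr}\,G(r)/2$. For $d\ge3$ we have $\frac12+\frac1p=1-\frac1d$, and McCann's condition \cite{McC} for $F-F(0)$ says that $P(r)r^{-1+1/d}$ is non-decreasing.
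\end{remark}

Suppose that $\bI(\mu)<\infty$. By (iii) and Sobolev's inequality, $\rho\in L^1(\Omega)$. We set $\bw:=\nabla G(\rho)/\sqrt\rho$ on $\{\rho>0\}$ and $\bw:=0$ elsewhere. As $\nabla G(\rho)=0$ a.e.\ on $\{\rho=0\}$, we have
\begin{equation}\label{eq:w}
\|\bw\|^2_{L^2(\mu)}=\bI(\mu),\qquad L_F(\rho)\in W^{1,1}_0(\Omega),\qquad\nabla L_F(\rho)=\rho\bw .
\end{equation}
For the last two claims, note that for $n>\lambda$ the function $L_F(\rho\wedge n)$ belongs to $\Wz$, and that its gradient $\one_{\{\rho<n\}}\sqrt\rho\,\nabla G(\rho)$ converges in $L^1$.

\begin{lemma}\label{lem:lsc}
Let $\lambda_n\to\lambda$ and let $G(\rho_n)-G(\lambda_n)$ be bounded in $\Wz$. Then, along a subsequence, $\rho_n\to\rho$ in $L^1(\Omega)$ and $G(\rho_n)-G(\lambda_n)\rightharpoonup G(\rho)-G(\lambda)$ in $\Wz$. In particular, $\bI$ is vaguely lower semicontinuous.
\end{lemma}

\begin{proof}
By Rellich's theorem for $\Wz$, a subsequence converges weakly in $\Wz$ and almost everywhere. Then $\rho_n$ converges almost everywhere as well. It is uniformly integrable by (iii), since $G(\rho_n)$ is bounded in $L^p$.
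\end{proof}

Let $\eta(z)=c_d\exp(-1/(1-|z|^2))$ be the standard mollifier on $B_1$, and $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$. Note that $|\nabla\eta|\le C\eta^{1-1/p}$. The next lemma is our substitute for the convexity of $\bI$.

\begin{lemma}\label{lem:moll}
Given $0<k<K$, there is a constant $C$ with the following property. If $G(\rho)\in W^{1,2}(B_\eps(x))$ and $k\le\eta_\eps*\rho(x)\le K$, then
\[
|\nabla\eta_\eps*\rho(x)|^2\le C\fint_{B_\eps(x)}|\nabla G(\rho)|^2 .
\]
\end{lemma}

\begin{proof}
By scaling we may take $B_\eps(x)=B_1$. We have
\begin{equation}\label{eq:root}
|r^{1/p}-c^{1/p}|\le C|G(r)-G(c)|\qquad\text{for } r\ge0,\ c\in[k/2,2K].
\end{equation}
For $r\in[k/4,4K]$ this holds because $G'$ is positive and continuous. For $r<k/4$ the right-hand side is bounded below. For $r>4K$ it follows from (iii).

Put $g=G(\rho)$, $\bar g=\fint_{B_1}g$ and $A=\|\nabla g\|_{L^2(B_1)}$. The Sobolev--Poincar\'e inequality gives $\|g-\bar g\|_p\le CA$. Let $c$ be the point of $[k/2,2K]$ nearest to $G^{-1}(\bar g)$. We claim that $|\bar g-G(c)|\le CA$. There are two cases to check.

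Suppose $\bar g>G(2K)$. By Markov's inequality, $\int_{\{\rho\le2K\}}\eta\ge\frac12$. On this set $|g-\bar g|\ge\bar g-G(c)$, and the claim follows. Suppose $\bar g<G(k/2)$. Then Minkowski's inequality and \eqref{eq:root} give
\[
k^{1/p}-(k/2)^{1/p}\le\big\|(\rho^{1/p}-c^{1/p})_+\big\|_{L^p(\eta\,dz)}\le C\|g-\bar g\|_p\le CA .
\]
So $A$ is bounded below, while $|\bar g-G(c)|\le G(k/2)$. This proves the claim.

By the claim and \eqref{eq:root}, $\|\rho^{1/p}-c^{1/p}\|_p\le CA$. Since $|\rho-c|\le p(\rho+c)^{1-1/p}|\rho^{1/p}-c^{1/p}|$, H\"older's inequality gives
\[
|\nabla\eta*\rho(0)|\le\int|\nabla\eta|\,|\rho-c|\le C\Big(\int\eta\,(\rho+c)\Big)^{1-1/p}\|\rho^{1/p}-c^{1/p}\|_p\le CA.\qedhere
\]
\end{proof}

\subsection{Variational characterisation}

\begin{definition}\label{def:weak}
Let $\mu_t=\rho_t\Leb$, $t\in[0,T]$, be a vaguely continuous curve in $\mM_2(\Omega)$. We call $(\rho_t)$ a weak solution of \eqref{eq:NLD} if $G(\rho)-G(\lambda)\in L^2(0,T;\Wz)$, $L_F(\rho)\in L^1(0,T;W^{1,1}_0(\Omega))$, and
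\[
\int_\Omega\varphi\,(\rho_t-\rho_s)\,dx=\int_s^t\!\!\int_\Omega L_F(\rho_r)\Delta\varphi\,dx\,dr\qquad\text{for }\varphi\in C_c^\infty(\Omega),\ 0\le s<t\le T.
\]
\end{definition}

By \eqref{eq:w}, a weak solution satisfies $(\mu,-\bw)\in\ce$.

\begin{theorem}\label{thm:var}
Every absolutely continuous curve with $\cF(\mu_0)<\infty$ satisfies
\begin{equation}\label{eq:DG}
\cF(\mu_T)-\cF(\mu_0)+\frac12\int_0^T\big[|\mu'|^2(t)+\bI(\mu_t)\big]dt\ge0,
\end{equation}
with equality if and only if it is a weak solution.
\end{theorem}

The proof relies on the following chain rule. We include truncated energies, which are needed in Appendix \ref{app:B}. Set $F_0:=F$, and $F_k(r):=\int_k^\infty(r-s)_+F''(s)ds$ for $k>\lambda$. In both cases $F_k''=\one_{(k,\infty)}F''$, $F_k(\lambda)=F_k'(\lambda)=0$ and $0\le F_k\le F$.

\begin{proposition}[Chain rule]\label{prop:chain}
Let $(\mu,\vv)\in\ce$ with $\cF(\mu_0)<\infty$ and $\int_0^T\bI(\mu_t)dt<\infty$. Then $\mu_t=\rho_t\Leb$ for every $t\in[0,T]$, and for $k=0$ and all $k>\lambda$,
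\begin{equation}\label{eq:chain}
\int_\Omega F_k(\rho_t)\,dx-\int_\Omega F_k(\rho_0)\,dx=\int_0^t\!\!\int_{\{\rho_r>k\}}\bw_r\cdot\vv_r\,d\mu_r\,dr .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mu_t=\rho_t\Leb+\mu_t^\perp$ be the Lebesgue decomposition. The singular part vanishes for $t=0$ and for a.e.\ $t$. Put $J=\rho\vv$. By vague continuity, $\mu_t$ is bounded on compact sets uniformly in $t$, so $J\in L^1(V\times(0,T))$ for $V\Subset\Omega$. Also $|\bw||J|\in L^1(\Omega\times(0,T))$. For $\theta\in C_c((0,\infty))$ define
\[
\beta_\theta(r):=\int_\lambda^r(r-s)\theta(s)F''(s)\,ds,\qquad c_\theta:=\int_\lambda^\infty\theta F''\,ds .
\]
Then $\beta_\theta'(r)=c_\theta$ for large $r$. Moreover $\beta_\theta'(\rho)\in L^2(0,T;\Wz)$, with gradient $\theta(\rho)\bw$.
\medskip

\emph{Step 1: Renormalisation in the interior.} We show that for $\beta=\beta_\theta$, $\chi\in C_c^\infty(\Omega)$ and every $t$,
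\begin{equation}\label{eq:ren}
\int\chi\big(\beta(\rho_t)-\beta(\rho_0)\big)dx+c_\theta\int\chi\,d\mu_t^\perp=\int_0^t\!\!\int\big(\beta'(\rho)\nabla\chi+\chi\,\theta(\rho)\bw\big)\cdot J\,dx\,dr .
\end{equation}
Let $V\Subset\Omega$ be an open neighbourhood of the support of $\chi$. For small $\eps$, set $\rho^\eps_t=\eta_\eps*\mu_t$ and $J^\eps_t=\eta_\eps*J_t$ on $V$. For each $x$, the function $t\mapsto\rho_t^\eps(x)$ is absolutely continuous with derivative $-\nabla\cdot J_t^\eps(x)$. Hence
\[
\int\chi\big(\beta(\rho^\eps_t)-\beta(\rho^\eps_0)\big)dx=\int_0^t\!\!\int\big(\beta'(\rho^\eps)\nabla\chi+\chi\nabla\beta'(\rho^\eps)\big)\cdot J^\eps\,dx\,dr .
\]
For every $t$ we have $\rho_t^\eps\to\rho_t$ a.e., and $\beta(r)-c_\theta r$ is bounded and continuous. So the left-hand side converges to that of \eqref{eq:ren}. The first term on the right converges since $J^\eps\to J$ in $L^1$ and $\beta'(\rho^\eps)\to\beta'(\rho)$ boundedly a.e.

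For the second term, Lemma \ref{lem:moll} gives $\int_V|\nabla\beta'(\rho_t^\eps)|^2dx\le C\,\bI(\mu_t)$, because $\beta''$ has compact support in $(0,\infty)$. Therefore $\nabla\beta'(\rho^\eps)\rightharpoonup\theta(\rho)\bw$ weakly in $L^2(V\times(0,T))$. Choose $\zeta\in C_c([0,\infty))$ equal to $1$ on the support of $\theta$. In this term we may replace $J^\eps$ by $\zeta(\rho^\eps)J^\eps$. By the Cauchy--Schwarz inequality,
\[
|\zeta(\rho^\eps)J^\eps|^2\le\zeta(\rho^\eps)^2\rho^\eps\;\eta_\eps*(\rho|\vv|^2)\le C\,\eta_\eps*(\rho|\vv|^2),
\]
and the right-hand side converges in $L^1$. Since $\zeta(\rho^\eps)J^\eps\to\zeta(\rho)J$ a.e., this convergence is strong in $L^2$. This proves \eqref{eq:ren}.
\medskip

\emph{Step 2: No singular part.} Superlinearity means that $\int_n^\infty F''=\infty$ for every $n$. For $n>\lambda$ we can thus choose $\theta\in C_c((n,\infty))$ with $0\le\theta\le1$ and $c_\theta=1$. Then $0\le\beta_\theta(r)\le(r-n)_+$, and for $\chi\ge0$ we obtain
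\[
\int\chi\,d\mu_t^\perp\le\int\chi\,(\rho_0-n)_+dx+\int_0^T\!\!\int_{\{\rho>n\}}\big(|\nabla\chi|+\chi|\bw|\big)|J|\,dx\,dr .
\]
Letting $n\to\infty$ shows that $\mu_t^\perp=0$.
\medskip

\emph{Step 3: Removing the cut-off.} Suppose that $c_\theta=0$, and put $u=\beta_\theta'(\rho)$. Then $\beta_\theta$ is bounded. Since $\rho$ is bounded on $\{u\ne0\}$, we have $J\one_{\{u\neq0\}}\in L^2(\Omega\times(0,T))$. By approximation, \eqref{eq:ren} therefore extends to all $\chi\in\Wz\cap L^\infty$. The function
\[
U:=\delta+\Big(\int_0^Tu_t^2\,dt\Big)^{1/2}
\]
is positive in $\Omega$ and belongs to $\Wz$. For the second summand this is seen by approximating $u$ with step functions of time, using that the square of its gradient is at most $\int_0^T|\nabla u_t|^2dt$. The functions $\chi_n=\min\{nU,1\}$ increase to $1$, and
\[
\int_0^T\!\!\int u^2|\nabla\chi_n|^2dx\,dt\le\int_{\{U<1/n\}}n^2U^2|\nabla U|^2dx\le\int_{\{U<1/n\}}|\nabla U|^2dx\longrightarrow0 .
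\]
Inserting $\chi_n$ in \eqref{eq:ren} gives, in the limit,
\begin{equation}\label{eq:ren2}
\int_\Omega\big(\beta_\theta(\rho_t)-\beta_\theta(\rho_0)\big)dx=\int_0^t\!\!\int_\Omega\theta(\rho)\,\bw\cdot J\,dx\,dr\qquad\text{whenever }c_\theta=0 .
\end{equation}

\emph{Step 4: Approximation of $F_k$.} For $n>\max\{k,\lambda\}$ take $\theta_n^+\in C_c((k,n))$ with values in $[0,1]$ and $\theta^+_n\to\one_{(k,\infty)}$ pointwise. By superlinearity there is $\theta_n^-\in C_c((n,\infty))$ with values in $[0,1]$ such that $\theta_n=\theta_n^+-\theta_n^-$ has $c_{\theta_n}=0$. Then $\beta_{\theta_n}'$ lies between $0$ and $F_k'$. Thus $0\le\beta_{\theta_n}\le F_k$, and $\beta_{\theta_n}\to F_k$ pointwise. By Fatou's lemma and this upper bound, $\int\beta_{\theta_n}(\rho_t)\to\int F_k(\rho_t)$ for every $t$. The right-hand side of \eqref{eq:ren2} converges by dominated convergence, and \eqref{eq:chain} follows.
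\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
We argue as in \cite{EM}. We may assume that the integral in \eqref{eq:DG} is finite, which is the case for weak solutions by Proposition \ref{prop:ac}. Choose $\vv$ with $\|\vv_t\|_{L^2(\mu_t)}=|\mu'|(t)$. By the chain rule, the left-hand side of \eqref{eq:DG} equals
\[
\frac12\int_0^T\|\vv_t+\bw_t\|^2_{L^2(\mu_t)}dt\ge0 .
\]
If it vanishes, then $\rho\vv=-\nabla L_F(\rho)$ and $\cF(\mu_t)\le\cF(\mu_0)$. The masses are then bounded, so $L_F(\rho)\in L^2(0,T;W_0^{1,1}(\Omega))$ by \eqref{eq:w}, and the continuity equation shows that $(\rho_t)$ is a weak solution.

For a weak solution we apply Propositions \ref{prop:ac} and \ref{prop:chain} to $(\mu,-\bw)$ and find
\begin{equation}\label{eq:EDI}
|\mu'|^2(t)\le\bI(\mu_t)\ \text{ for a.e. }t,\qquad\cF(\mu_0)-\cF(\mu_t)=\int_0^t\bI(\mu_r)\,dr\ \text{ for all }t .
\end{equation}
So the left-hand side of \eqref{eq:DG} is also non-positive.
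\end{proof}

\subsection{Gradient flow characterisation}

\begin{proposition}\label{prop:relaxed}
On $\mM_2(\Omega)$ we have $|\partial\cF|^2\ge|\partial^-\cF|^2=\bI$.
\end{proposition}

\begin{proof}
\emph{Step 1: Lower bound.} We test the slope with the flow, as in \cite[Thm.~7.4]{AGS14} and \cite{EM}. Let $\cF(\mu)<\infty$ and $\bI(\mu)>0$. Lemma \ref{lem:exist} gives a weak solution starting from $\mu$. Set $D(t)=\int_0^t\bI(\mu_r)dr$. By Lemma \ref{lem:lsc}, $\liminf_{t\searrow0}D(t)/t\ge\bI(\mu)$. By \eqref{eq:EDI} and \eqref{eq:action}, $\cF(\mu)-\cF(\mu_t)=D(t)$ and $Wb_2(\mu,\mu_t)^2\le tD(t)$. Hence $|\partial\cF|^2(\mu)\ge\bI(\mu)$. This inequality is trivial for all other $\mu$, and Lemma \ref{lem:lsc} gives $|\partial^-\cF|^2\ge\bI$.
\medskip

\emph{Step 2: Regular densities.} Let $K\ni0$ be a compact interval in the range of $F'$. On $K$, the function $G\circ(F')^{-1}$ is $C^1$ with derivative $\sqrt{(F')^{-1}}$. So if $u\in\Wz$ takes values in $K$, the measure $\mu^u:=(F')^{-1}(u)\Leb$ satisfies
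\begin{equation}\label{eq:Iu}
\bI(\mu^u)=\int|\nabla u|^2d\mu^u .
\end{equation}
Convexity of $F$ gives $\cF(\mu^u)-\cF(\nu)\le\int u\,d(\mu^u-\nu)$ when $\cF(\nu)<\infty$. If $u\in C_c^\infty(\Omega)$, then \eqref{eq:taylor} shows that $|\partial\cF|^2(\mu^u)\le\bI(\mu^u)$.
\medskip

\emph{Step 3: Approximation.} Let $\bI(\mu)<\infty$ and let $T_n$ be the projection onto $[1/n,n]$, with $n$ large. Put $u_n=F'(T_n\rho)-F'(T_n\lambda)$. This function is in $\Wz$, takes values in an interval $K_n$ as in Step 2, and has gradient $\one_{\{1/n<\rho<n\}}\bw$. The density $\rho_n=(F')^{-1}(u_n)$ equals $T_n\rho$ if $\lambda>0$, and it is at most $\rho$ if $\lambda=0$. In both cases $\rho_n\to\rho$ in $L^1$ and $\cF(\mu^{u_n})\le\cF(\mu)$, and \eqref{eq:Iu} gives $\bI(\mu^{u_n})\le\bI(\mu)$.

Each $u_n$ is a limit, in $\Wz$ and a.e., of functions in $C_c^\infty(\Omega)$ with values in $K_n$. Along this approximation the densities converge in $L^1$, and $\cF$ and $\bI$ converge too. A diagonal sequence and Step 2 give $|\partial^-\cF|^2(\mu)\le\bI(\mu)$.
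\end{proof}

Theorem \ref{thm:var} and Proposition \ref{prop:relaxed} prove Theorem \ref{thm:main} up to its last sentence.

\subsection{Convergence of the minimising movement scheme}

\begin{corollary}
Let $\cF(\mu_0)<\infty$. For every $\tau>0$ the scheme
\[
\mu_0^\tau=\mu_0,\qquad\mu^\tau_{n+1}\in\operatorname*{argmin}_\nu\Big\{\cF(\nu)+\frac1{2\tau}Wb_2(\nu,\mu_n^\tau)^2\Big\}
\]
has a solution. Every sequence $\tau\to0$ has a subsequence along which $\mu^\tau_{\lceil t/\tau\rceil}$ converges in $Wb_2$, for all $t\ge0$, to a weak solution of \eqref{eq:NLD}.
\end{corollary}

\begin{proof}
The sublevels of $\cF$ are compact, so discrete solutions and limit curves exist by \cite[Cor.~2.2.2, Prop.~2.2.3]{AGS}. In \cite{AGS} the slope is relaxed along sequences of bounded energy. By the preceding proof, the resulting function $g$ equals $\bI^{1/2}$ where $\cF$ is finite, and it is $+\infty$ elsewhere. By \cite[Thm.~2.3.3]{AGS}, the limit curves satisfy \eqref{eq:DG} with equality, provided that $g$ is a strong upper gradient.

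It thus suffices to show that $|\cF(\mu_T)-\cF(\mu_0)|\le\int_0^T\bI^{1/2}(\mu_t)|\mu'|(t)dt$ for absolutely continuous curves with $\cF(\mu_0)<\infty$. Suppose that the integral is finite. Parametrise the curve by arc length, and then use $\int_0^t(1+\bI^{1/2}(\mu_r))^{-1}dr$ as the new time. The new speed $1+\bI^{1/2}$ is square integrable in the new time. Propositions \ref{prop:ac} and \ref{prop:chain} now give the inequality, which does not depend on the parametrisation.
\end{proof}

\section{The local slope}\label{sec:local}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Assume \eqref{H} and \eqref{M}. Let $\mu=\rho\Leb$ satisfy $\bI(\mu)<\infty$ and
\begin{equation}\label{eq:Bmu}
\int_{\{\rho>\lambda\}}\frac{\rho\,F'(\rho)^2}{\delta^2}\,dx<\infty .
\end{equation}
Then $|\partial\cF|^2(\mu)=\bI(\mu)$.
\end{proposition}

We prepare the proof with two lemmas. For $a,b,s\ge0$ let
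\[
\Theta(a,b,s):=\int_b^a\min\Big\{1,\frac rs\Big\}F''(r)\,dr\quad\text{if }b<a,\qquad\Theta(a,b,s):=0\quad\text{if }b\ge a,
\]
where $r/0=+\infty$.

\begin{lemma}\label{lem:basic}
Let $\mu=\rho\Leb$ and $\nu=\sigma\Leb$ have finite energy, and let $\gamma$ be an optimal plan. Set $\rho:=\lambda$ and $\sigma:=0$ on $\partial\Omega$. Then
\[
\cF(\mu)-\cF(\nu)\le\int\Theta\big(\rho(x),\rho(y),\sigma(y)\big)\,d\gamma(x,y).
\]
\end{lemma}

\begin{proof}
For $r>0$ let $E_r(z)=(z-r)_+-\one_{\{\lambda>r\}}(z-r)\ge0$. Then $F(z)=\int_0^\infty E_r(z)F''(r)dr$. The function $u=\one_{\{\rho>r\}}-\one_{\{\lambda>r\}}$ vanishes on $\partial\Omega$, and in $\Omega$ we have
\[
E_r(\rho)-E_r(\sigma)\le u\,(\rho-\sigma)-\one_{\{\rho\le r\}}(\sigma-r)_+ .
\]
The measure $\gamma$ is finite. With $a=\rho(x)$, $b=\rho(y)$ and $s=\sigma(y)$, we get
\begin{align*}
\int_\Omega\big(E_r(\rho)-E_r(\sigma)\big)dx&\le\int\Big[\one_{\{a>r\}}-\one_{\{b>r\}}-\one_{\{b\le r\}}\Big(1-\frac rs\Big)_+\Big]d\gamma\\
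&\le\int\one_{\{b\le r<a\}}\min\Big\{1,\frac rs\Big\}d\gamma .
\end{align*}
Multiply by $F''(r)$ and integrate in $r$.
\end{proof}

Put $\kappa:=\frac12-\frac1p$, so that $0<\kappa<\frac12$ and $d\kappa\le1$. We call a triple $(a,b,s)$ with $b<a$ \emph{steep} if $G(b)\le G(a)/4$ and $s\le a$, and \emph{moderate} otherwise.

\begin{lemma}\label{lem:Theta}
Assume \eqref{M} and let $b<a$. With constants depending only on $F$ and $p$:
\begin{enumerate}
\item[(i)] $\Theta(a,b,s)\le(G(a)-G(b))/\sqrt{b\vee s}$;
\item[(ii)] $a\le C(b\vee s)$ if the triple is moderate;
\item[(iii)] $\Theta(a,b,s)\le C\,G(a)a^{-1/p}s^{-\kappa}$ if $0<s\le a$;
\item[(iv)] $F\le C(1+G^p)$ on $[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F''(r)=G'(r)/\sqrt r$ and $\min\{1,r/s\}/\sqrt r\le1/\sqrt{r\vee s}$. This gives (i). Claim (ii) is clear if $s>a$. Otherwise $G(a)/4<G(b)\le C\,G(a)(b/a)^{1/p}$, so $a\le Cb$. For (iii) we integrate by parts,
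\[
\Theta(a,b,s)\le\frac{G(s)}{\sqrt s}+\int_s^a\frac{G'(r)}{\sqrt r}dr=\frac{G(a)}{\sqrt a}+\frac12\int_s^a\frac{G(r)}{r^{3/2}}dr,
\]
and insert $G(r)\le C\,G(a)(r/a)^{1/p}$. Finally, (iii) gives $F'(r)-F'(1)=\Theta(r,1,1)\le C\,G(r)r^{-1/p}$ for $r>1$. For large $r$ we have $r\le G(r)^p$, and hence $F(r)\le rF'(r)\le C\,G(r)^p$.
\end{proof}

Let $\HL$ be the Hardy--Littlewood maximal operator, which is bounded on $L^2(\R^d)$. We recall from \cite{Haj} that for $f\in W^{1,1}_{\rm loc}(\R^d)$, all $r>0$ and all $x,y$ outside a null set,
\begin{equation}\label{eq:haj}
\begin{gathered}
\fint_{B_r(y)}|f-f(y)|\le Cr\,\HL|\nabla f|(y),\\
|f(x)-f(y)|\le C|x-y|\big(\HL|\nabla f|(x)+\HL|\nabla f|(y)\big).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
By Lemma \ref{lem:Theta}(iv), $\cF(\mu)<\infty$. Consider a sequence of measures $\nu=\sigma\Leb$ of finite energy with $W:=Wb_2(\mu,\nu)\to0$, and optimal plans $\gamma$. We omit the index of the sequence and keep the abbreviations $a=\rho(x)$, $b=\rho(y)$, $s=\sigma(y)$. By Proposition \ref{prop:relaxed} and Lemma \ref{lem:basic}, it suffices to prove
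\begin{equation}\label{eq:goal}
\int\Theta(a,b,s)\,d\gamma\le\bI(\mu)^{1/2}W+o(W).
\end{equation}
Let $g=G(\rho)$, extended by $G(\lambda)$ outside $\Omega$. Then $g\in W^{1,2}_{\rm loc}(\R^d)$ and $\|\nabla g\|_2^2=\bI(\mu)$. For $\gamma$-a.e.\ $(x,y)$ we have $a>0$ if $x\in\Omega$, and $s>0$ if $y\in\Omega$. For $0\le h\in L^2(\Omega)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\int_{\Omega\times\Omega}|x-y|\frac{h(x)}{\sqrt a}\,d\gamma\le\|h\|_2W,\qquad\int_{\Omega\times\Omega}|x-y|\frac{h(y)}{\sqrt s}\,d\gamma\le\|h\|_2W .
\end{equation}

\emph{Step 1: Mass sent to the boundary.} On $\Omega\times\partial\Omega$ we have $\Theta=F'(a)\one_{\{a>\lambda\}}$ and $|x-y|\ge\delta(x)$. Let $\rho^\partial\le\rho$ be the density of the first marginal of this part of $\gamma$. Since $\int\delta^2\rho^\partial\le W^2$, it tends to $0$ in measure. By \eqref{eq:Bmu} and dominated convergence,
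\[
\int_{\Omega\times\partial\Omega}\Theta\,d\gamma\le W\Big(\int_{\{\rho>\lambda\}}\frac{\rho^\partial F'(\rho)^2}{\delta^2}dx\Big)^{1/2}=o(W).
\]

\emph{Step 2: Mass taken from the boundary.} On $\partial\Omega\times\Omega$ we have $a=\lambda$, so only points with $b<\lambda$ contribute. There,
\[
\Theta\le C\big(G(\lambda)-G(b)\big)\min\{s^{-\kappa},s^{-1/2}\}.
\]
For $s\ge1$ this is part (i) of Lemma \ref{lem:Theta}. For $s<1$ it follows from (i) and (ii) in the moderate case, and from (iii) in the steep case. By \eqref{H}, $h=|g-G(\lambda)|/\delta$ is in $L^2(\Omega)$. The density $\sigma^\partial\le\sigma$ of the second marginal of this part of $\gamma$ tends to $0$ in measure, as in Step 1. Since $|x-y|\ge\delta(y)$,
\[
\int_{\partial\Omega\times\Omega}\Theta\,d\gamma\le CW\Big(\int_\Omega h^2\min\{(\sigma^\partial)^{1-2\kappa},1\}\,dy\Big)^{1/2}=o(W).
\]

\emph{Step 3: Steep pairs in the interior.} For $j\in\mathbb Z$, let $S_j$ be the set of $(x,y)\in\Omega\times\Omega$ for which the triple is steep and $2^j<G(a)\le2^{j+1}$. Put
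\[
A_j:=G^{-1}(2^{j+1}),\qquad f_j:=2^{1-j}\big((g\vee2^{j-1})\wedge2^j\big),\qquad W_j^2:=\int_{S_j}|x-y|^2d\gamma .
\]
On $S_j$ we have $f_j(x)-f_j(y)=1$ and, by \eqref{M}, $s\le a\le A_j\le Ca$. Moreover,
\begin{equation}\label{eq:sum}
\sum_j4^j\|\nabla f_j\|_2^2=4\,\bI(\mu),\qquad\sum_jW_j^2\le W^2 .
\end{equation}
Both marginals of $\pi_j:=A_j^{-1}\gamma|_{S_j}$ have density at most $1$. The density $\varsigma_j$ of the second one satisfies $A_j\varsigma_j\le\sigma$. We use Lemma \ref{lem:Theta}(iii), the identity $1-\frac1p-\kappa=\frac12$, and then Lemma \ref{lem:spread}:
\[
\int_{S_j}\Theta\,d\gamma\le C2^jA_j^{1-1/p}\int s^{-\kappa}d\pi_j\le C2^jA_j^{1/2}\int\varsigma_j^{1-\kappa}dy\le C2^j\omega_jW_j .
\]
Here $\omega_j:=\omega_{f_j}(A_j^{-1/2}W_j)\le C\|\nabla f_j\|_2$, and $\omega_j\to0$ for each fixed $j$ as $W\to0$. By \eqref{eq:sum} and dominated convergence for series,
\[
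\sum_j\int_{S_j}\Theta\,d\gamma\le CW\Big(\sum_j4^j\omega_j^2\Big)^{1/2}=o(W).
\]

\emph{Step 4: Moderate pairs in the interior.} Let $S\subset\Omega\times\Omega$ be the set of these pairs. Fix $\eps>0$ and write $g-G(\lambda)=\psi+e$ with $\psi\in C_c^\infty(\Omega)$ and $\|\nabla e\|_2\le\eps$. On $S$, Lemma \ref{lem:Theta} gives
\[
\Theta\le\frac{|\psi(x)-\psi(y)|}{\sqrt{b\vee s}}+\frac{|e(x)-e(y)|}{\sqrt{b\vee s}},\qquad\frac1{\sqrt{b\vee s}}\le\min\Big\{\frac C{\sqrt a},\frac1{\sqrt s}\Big\}.
\]
By \eqref{eq:haj} and \eqref{eq:CS}, the integral over $S$ of the term with $e$ is at most $C\eps W$. For the other term, consider the subsets of $\Omega\times\Omega$
\[
Z_1:=\{a>(1+\eps)^2(b\vee s)\},\qquad Z_2:=\{\|D^2\psi\|_\infty|x-y|>\eps\},\qquad Z:=Z_1\cup Z_2 .
\]
On $S\setminus Z$ the term with $\psi$ is at most $(1+\eps)|x-y|(|\nabla\psi(x)|+\eps)/\sqrt a$. By \eqref{eq:CS}, its integral over this set is at most
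\[
(1+\eps)\big(\bI(\mu)^{1/2}+\eps+\eps|\Omega|^{1/2}\big)W .
\]
Its integral over $S\cap Z$ is at most $C\|\nabla\psi\|_\infty W(\int_Za^{-1}d\gamma)^{1/2}$. For every $R>1$ we have $\int_Za^{-1}d\gamma\le R\gamma(Z)+|\{0<\rho<1/R\}|$. So this contribution is $o(W)$ once we know that $\gamma(Z)\to0$.

Markov's inequality gives $\gamma(Z_2)\to0$. On $Z_1\cap\{1/R\le a\le R\}$ we have $a,s\le R$ and $g(x)-g(y)\ge c(R,\eps)>0$. Applying \eqref{eq:haj} to $g$ and then \eqref{eq:CS}, we obtain
\[
\gamma(Z_1)\le\mu\big(\{\rho\notin[1/R,R]\}\big)+\frac{C\sqrt R}{c(R,\eps)}\|\nabla g\|_2W .
\]
Letting $W\to0$ and then $R\to\infty$ shows that $\gamma(Z_1)\to0$.

Since $\eps$ is arbitrary, the four steps together give \eqref{eq:goal}.
\end{proof}

\subsection{Measures of finite dissipation and infinite slope}

\begin{proposition}\label{prop:counter}
Let $\Omega$ be any bounded open set. Suppose that one of the following holds:
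\begin{enumerate}
\item[(i)] \eqref{B0} fails;
\item[(ii)] $d\ge3$ and \eqref{Binf} fails;
\item[(iii)] $d\ge3$ and \eqref{M} fails.
\end{enumerate}
Then there is $\mu$ with $\cF(\mu)<\infty$, $\bI(\mu)<\infty$ and $|\partial\cF|(\mu)=+\infty$.
\end{proposition}

\begin{proof}
Fix $\phi\in C_c^\infty(B_1)$ with $0\le\phi\le1$ and $\phi=1$ on $B_{1/2}$. We construct $\mu$ and measures $\nu_k$ for which $q_k:=(\cF(\mu)-\cF(\nu_k))/Wb_2(\mu,\nu_k)\to\infty$. As the numerator is at most $\cF(\mu)<\infty$, this implies $\nu_k\to\mu$, and so the slope is infinite.
\medskip

\emph{Cases (i) and (ii): bumps near the boundary.} There are $H_k>\lambda$ with $L_F(H_k)/F(H_k)\to0$. In case (i) we have $\lambda=0$ and $H_k\to0$, and in case (ii) we have $H_k\to\infty$. Let $\Gamma_k:=G(H_k)-G(\lambda)$. By the Cauchy--Schwarz inequality $\Gamma_k^2\le F'(H_k)L_F(H_k)$, that is, $H_k\Gamma_k^2\le(F(H_k)+L_F(H_k))L_F(H_k)$. Passing to a subsequence, we may assume
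\begin{equation}\label{eq:Hk}
F(H_k)^2\ge4^kH_k\Gamma_k^2 .
\end{equation}

For all small $r$, the set $\Omega$ contains at least $\max\{1,cr^{1-d}\}$ disjoint balls of radius $r$ whose centres satisfy $\delta=2r$. To find them, take $2r$-separated points in a fixed $(d-1)$-dimensional disc inside $\Omega$, and move each in the normal direction until $\delta=2r$. We choose radii with $r_{k+1}<r_k/3$, and $N_k$ such balls $B_{r_k}(x_{k,i})$, so that
\begin{equation}\label{eq:Nk}
2^{-k}\le N_kr_k^{d-2}\Gamma_k^2\le2^{1-k}.
\end{equation}
If $d\ge3$, this is possible for every sufficiently small $r_k$. If $d\le2$, we are in case (i), so $\Gamma_k\to0$. For $d=2$ we pass to a subsequence with $\Gamma_k^2\le2^{-k}$, and again every small $r_k$ will do. For $d=1$ we pass to a sufficiently sparse subsequence and take $N_k=1$, $r_k=2^k\Gamma_k^2$. Passing to subsequences preserves \eqref{eq:Hk}.

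All these balls are disjoint. Define $\mu=\rho\Leb$ by
\[
G(\rho)=G(\lambda)+\sum_k\Gamma_k\sum_{i=1}^{N_k}\phi\Big(\frac{\cdot-x_{k,i}}{r_k}\Big).
\]
By \eqref{eq:Nk} the series converges in $\Wz$, so $\bI(\mu)<\infty$. In case (i), $\rho$ is bounded. In case (ii) we also require $r_k^2\le\Gamma_k^2/F(H_k)$, so that $\sum_kF(H_k)N_kr_k^d<\infty$. In both cases $\cF(\mu)<\infty$.

Let $\nu_k$ be obtained by replacing $\rho$ with $\lambda$ on the balls of index $k$. Sending the excess mass to the nearest boundary points, we find
\[
\cF(\mu)-\cF(\nu_k)\ge cN_kr_k^dF(H_k),\qquad Wb_2(\mu,\nu_k)^2\le CN_kr_k^{d+2}H_k .
\]
By \eqref{eq:Hk} and \eqref{eq:Nk}, $q_k^2\ge cN_kr_k^{d-2}F(H_k)^2/H_k\ge c\,2^k$.
\medskip

\emph{Case (iii): bumps in a vacuum.} Let $P$ be as in Remark \ref{rem:M}. If we had $P(h)h^{-1+1/d}\le C\,G(H)H^{-1/p}$ whenever $0<2h\le H$, then \eqref{eq:PG} would give \eqref{M} for $2r\le R$. The remaining range of \eqref{M} is trivial. Hence there are $0<2h_k\le H_k$ with
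\begin{equation}\label{eq:hk}
P(h_k)h_k^{-1+1/d}\ge2^k\,\Gamma_kH_k^{-1/p},\qquad\text{where now }\Gamma_k:=G(H_k).
\end{equation}
Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on some ball, and disjoint open cubes $Q_k$ in that ball. Given $r_k$, define $R_k$ by $R_k^d=r_k^d(1+2^{-d}H_k/h_k)$, so that $R_k\le r_k(H_k/h_k)^{1/d}$. For fixed $k$, the cube $Q_k$ has room for a number of order $r_k^{-d}$ of disjoint balls of radius $R_k$. So for small $r_k$ we can place $N_k$ disjoint balls $B_{R_k}(x_{k,i})$ in $Q_k$ with \eqref{eq:Nk}. Set
\[
G(\rho)=G(\lambda)(1-\chi)+\sum_k\Gamma_k\sum_{i=1}^{N_k}\phi\Big(\frac{\cdot-x_{k,i}}{r_k}\Big).
\]
As before $\bI(\mu)<\infty$, and $\cF(\mu)<\infty$ if the $r_k$ are small enough.

To define $\nu_k$, we empty each ball $B_{r_k/2}(x_{k,i})$. Its mass $m_k=H_k|B_{r_k/2}|$ is spread uniformly over the empty annulus $B_{R_k}(x_{k,i})\setminus B_{r_k}(x_{k,i})$, where it has density $h_k$. The function $e(r)=(F(r)-F(0))/r$ has derivative $P(r)/r^2$, so
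\[
\cF(\mu)-\cF(\nu_k)=N_km_k\big(e(H_k)-e(h_k)\big)\ge N_km_k\frac{P(h_k)}{2h_k},\qquad Wb_2(\mu,\nu_k)^2\le4N_km_kR_k^2 .
\]
Since $1-\frac2d=\frac2p$, \eqref{eq:hk} and \eqref{eq:Nk} give
\[
q_k^2\ge cN_kr_k^{d-2}H_k^{2/p}P(h_k)^2h_k^{-2+2/d}\ge c\,2^k.\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{thm:slope} needs some hypothesis on $\Omega$, whatever $F$ is. Remove from the unit disc in $\R^2$ the origin and a sequence of distinct points tending to it. The removed set has zero capacity, so there is a bounded density with $\bI(\mu)<\infty$ that equals $\lambda+1$ near the origin. Lowering it to $\lambda$ on $N$ small discs of radius $r$ around removed points gains the energy $N\pi r^2F(\lambda+1)$, at a distance of at most $(N\pi r^4)^{1/2}$. Letting $r\to0$ and then $N\to\infty$ shows that $|\partial\cF|(\mu)=+\infty$.
\end{remark}

\subsection{Proof of Theorems \ref{thm:slope} and \ref{thm:main}}

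\begin{proof}[Proof of Theorem \ref{thm:slope}]
Necessity in (a) and (b) is Proposition \ref{prop:counter}. For the other assertions we may assume $\bI(\mu)<\infty$, by Proposition \ref{prop:relaxed}. By Proposition \ref{prop:upper} it remains to check \eqref{eq:Bmu}. Put $f=G(\rho)-G(\lambda)\in\Wz$.

If $r>\lambda$ and $F(r)\le CL_F(r)$, then
\[
\sqrt rF'(r)=\frac{F(r)+L_F(r)}{\sqrt r}\le\frac{C+1}{\sqrt r}\int_\lambda^r\sqrt s\,G'(s)ds\le(C+1)\big(G(r)-G(\lambda)\big).
\]
So \eqref{B0} and \eqref{H} show that the part of the integral \eqref{eq:Bmu} over $\{\lambda<\rho\le R\}$ is finite for each $R<\infty$. With \eqref{Binf} we may take $R=\infty$. This proves (a) and (c).

Let $d\le2$. For $r\ge\lambda+1$ we have $F''(r)\le G'(r)$, so both $F'(r)$ and $r^{1/p}$ are bounded by $C(G(r)-G(\lambda))$. Hence $\rho F'(\rho)^2\le Cf^q$ on $\{\rho\ge\lambda+1\}$, with $q=p+2$. Decompose $\Omega$ into Whitney cubes $Q$, on which $\delta$ is comparable to the side length $\ell_Q$. Set $E_Q=\int_Q(|\nabla f|^2+f^2/\delta^2)dx$. Sobolev's inequality on $Q$ gives
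\[
\int_Q\frac{|f|^q}{\delta^2}dx\le C\ell_Q^{(2-d)(q/2-1)}E_Q^{q/2}\le CE_Q^{q/2}.
\]
By \eqref{H}, $\sum_QE_Q<\infty$. Thus \eqref{eq:Bmu} holds, and (b) is proved.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Replacing the relaxed slope by the local slope can only increase $\mathcal L_T$. The new functional is therefore non-negative, and it can vanish only on weak solutions. Conversely, a weak solution with finite initial energy has bounded density at each $t>0$, by Lemma \ref{lem:bounded}. Theorem \ref{thm:slope}(c) then shows that the two slopes agree at $\mu_t$ for all $t>0$.
\end{proof}

\appendix

\section{A transport estimate}\label{app:A}

The following lemma limits how much mass can spread out while it crosses the level sets of a Sobolev function.

\begin{lemma}\label{lem:spread}
Let $0<\kappa<\frac12$ with $d\kappa\le1$, and let $f\in W^{1,2}_{\rm loc}(\R^d)$ with $\nabla f\in L^2$. There is a function $\omega_f$ on $[0,\infty)$ with $0\le\omega_f\le C(d,\kappa)\|\nabla f\|_2$ and $\lim_{w\to0}\omega_f(w)=\omega_f(0)=0$ such that the following holds. Let $\pi$ be a finite non-negative measure concentrated on $\{(x,y):f(x)-f(y)\ge1\}$, whose marginals have densities at most $1$. Then the density $\varsigma$ of its second marginal satisfies
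\[
\int\varsigma^{1-\kappa}dy\le\omega_f(w)\,w,\qquad\text{where }w^2:=\int|x-y|^2d\pi<\infty .
\]
\end{lemma}

\begin{proof}
Let $m>0$ be the mass of $\pi$ and $M:=\HL|\nabla f|$. By \eqref{eq:haj}, $m\le C\|\nabla f\|_2w$. It is thus enough to bound $w^{-1}\int\varsigma^{1-\kappa}$ by $C\|\nabla f\|_2$, and also by a quantity that depends only on $f$ and $m$ and vanishes as $m\to0$.

For $x\neq y$ let $Q(x,y)$ be the dyadic cube containing $x$ whose side $\ell$ satisfies $\ell\le|x-y|<2\ell$. Write $f_Q$ for the mean of $f$ on $Q$. Let $\pi_*$ be the restriction of $\pi$ to $\{|f(y)-f_{Q(x,y)}|\ge\frac12\}$. Let $\pi_Q$ be the restriction of $\pi-\pi_*$ to $\{Q(x,y)=Q\}$, and denote its mass by $m_Q$. If $\varsigma_*$ and $\varsigma_Q$ are the densities of the second marginals, then
\[
\varsigma^{1-\kappa}\le\varsigma_*^{1-\kappa}+\sum_Q\varsigma_Q^{1-\kappa}.
\]

\emph{Step 1: The measure $\pi_*$.} The cube $Q(x,y)$ lies in a ball of radius $C\ell$ around $y$. So the first inequality in \eqref{eq:haj} gives $1\le C|x-y|M(y)$ for $\pi_*$-a.e.\ $(x,y)$. Therefore
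\[
\int\varsigma_*^{1-\kappa}dy=\int\varsigma_*(y)^{-\kappa}d\pi_*\le Cw\Big(\int M^2\varsigma_*^{1-2\kappa}dy\Big)^{1/2}.
\]
The last integral is at most $\|M\|_2^2$. It is also at most $m^{1/2-\kappa}\|M\|_2^2+\int_{\{\varsigma_*>\sqrt m\}}M^2$, and $|\{\varsigma_*>\sqrt m\}|\le\sqrt m$. This gives both bounds for $\varsigma_*$.
\medskip

\emph{Step 2: A single cube.} Let $Q$ have side $\ell$ and $m_Q>0$. Since $\varsigma_Q$ vanishes outside $5Q$, H\"older's inequality gives $\int\varsigma_Q^{1-\kappa}\le Cm_Q^{1-\kappa}\ell^{d\kappa}$. For $\pi_Q$-a.e.\ $(x,y)$, the potential estimate \cite[Lemma 7.16]{GT} and $d\kappa\le1$ give
\[
\frac12\le|f(x)-f_Q|\le C\int_Q\frac{|\nabla f(z)|}{|x-z|^{d-1}}dz\le C\ell^{1-d\kappa}\int_Q\frac{|\nabla f(z)|}{|x-z|^{d-d\kappa}}dz .
\]
Let $\varrho_Q\le1$ be the density of the first marginal of $\pi_Q$. Integrating against $\pi_Q$, we obtain
\begin{equation}\label{eq:cube}
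\int\varsigma_Q^{1-\kappa}dy\le C\ell\int|\nabla f|\,\phi_Q\,dz,\qquad\phi_Q(z):=\frac{\one_Q(z)}{m_Q^\kappa}\int\frac{\varrho_Q(x)}{|x-z|^{d-d\kappa}}dx .
\end{equation}
The last integral is largest when $\varrho_Q$ is the indicator of a ball of volume $m_Q$ centred at $z$. Hence $\phi_Q\le C$. Fix $q$ with $\frac1{1-\kappa}<q<2$, and define $r>1$ by $\frac1r=\frac1q+\kappa$. By the Hardy--Littlewood--Sobolev inequality \cite[Ch.~V]{St}, convolution with $|z|^{d\kappa-d}$ is bounded from $L^r$ to $L^q$. Thus
\[
\|\phi_Q\|_q\le Cm_Q^{-\kappa}\|\varrho_Q\|_r\le Cm_Q^{1/q}.
\]

\emph{Step 3: Summation.} For $k\in\mathbb Z$ let $\phi_k$ and $m_k$ be the sums of $\phi_Q$ and $m_Q$ over the cubes of side $2^k$. These cubes are disjoint, so
\[
\phi_k\le C,\qquad\int\phi_k^q\,dz\le Cm_k,\qquad m_k\le m,\qquad\sum_k4^km_k\le w^2 .
\]
Put $\Phi=\sum_k2^k\phi_k$ and $\Sigma=\sum_k4^k\phi_k^q$. Then $\phi_k\le\min\{C,(4^{-k}\Sigma)^{1/q}\}$. Splitting the sum at $2^k=\sqrt\Sigma$ and using $q<2$, we find $\Phi\le C\sqrt\Sigma$ pointwise. Hence $\|\Phi\|_2\le Cw$. Splitting instead at $2^k=w/\sqrt m$, we find
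\[
\|\Phi\|_q\le C\sum_k2^k\min\{m,4^{-k}w^2\}^{1/q}\le Cw\,m^{1/q-1/2}.
\]
By \eqref{eq:cube}, for every $h\in C_c(\R^d)$,
\[
\sum_Q\int\varsigma_Q^{1-\kappa}dy\le C\int|\nabla f|\,\Phi\,dz\le Cw\Big(\big\||\nabla f|-h\big\|_2+\|h\|_{q/(q-1)}\,m^{1/q-1/2}\Big).
\]
The infimum of the bracket over $h$ is at most $\|\nabla f\|_2$, and it tends to $0$ as $m\to0$.
\end{proof}

\section{Existence and boundedness of weak solutions}\label{app:B}

Both proofs use classical methods. We include them because $\partial\Omega$ has no regularity and $F$ is general.

\begin{lemma}\label{lem:exist}
If $\cF(\rho_0\Leb)<\infty$ and $T>0$, there is a weak solution on $[0,T]$ starting from $\rho_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Non-degenerate problems.} Let $T_n$ be the projection onto $[1/n,n]$ and $\lambda_n=T_n\lambda$. Let $L_n:\R\to\R$ be continuous, equal to $L_F$ on $[1/n,n]$ and of slope $1$ outside. It is increasing and bi-Lipschitz. Put $j(z)=\int_0^z(L_n(\lambda_n+s)-L_n(\lambda_n))ds$.

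The functional $z\mapsto\int_\Omega j(z)dx$, with domain $L^2(\Omega)$, is convex and lower semicontinuous on the Hilbert space $H^{-1}(\Omega)$. Its subdifferential at $z$ is $\{-\Delta j'(z)\}$ if $j'(z)\in\Wz$, and is empty otherwise. Its gradient flow starting from the point $T_n\rho_0-\lambda_n$ of the domain exists and has square integrable speed \cite[Thm.~3.6]{Br}. We obtain $\rho^n$ with
\[
\rho^n-\lambda_n\in L^2(0,T;\Wz)\cap H^1(0,T;H^{-1}(\Omega)),\qquad\partial_t\rho^n=\Delta L_n(\rho^n),\qquad\rho^n_0=T_n\rho_0 .
\]
In this class we may test with Lipschitz functions of $\rho^n$ that vanish at $\lambda_n$. Testing with $\rho^n-T_n\rho^n$ gives $1/n\le\rho^n\le n$. Let $\tilde F_n(r)=F(r)-F(\lambda_n)-F'(\lambda_n)(r-\lambda_n)$. Testing with $F'(T_n\rho^n)-F'(\lambda_n)$ gives
\[
\int_\Omega\tilde F_n(\rho_t^n)\,dx+\int_0^t\!\!\int_\Omega|\nabla G(\rho^n)|^2dx\,dr=\int_\Omega\tilde F_n(T_n\rho_0)\,dx .
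\]
For large $n$ we have $\frac12F-1\le\tilde F_n\le2F+1$. Hence $\sup_t\int F(\rho^n_t)dx$ and $\int_0^T\|\nabla G(\rho_t^n)\|_2^2dt$ are bounded in $n$.
\medskip

\emph{Step 2: Passing to the limit.} The densities $\rho_t^n$ are uniformly integrable, and the fluxes $\sqrt{\rho^n}\nabla G(\rho^n)$ are bounded in $L^2(0,T;L^1(\Omega))$. By the Arzel\`a--Ascoli theorem, a subsequence satisfies $\rho^n_t\rightharpoonup\rho_t$ in $L^1(\Omega)$ for every $t$, with a vaguely continuous limit of bounded mass.

We upgrade this to strong convergence, in the spirit of \cite{RS}. For fixed $t$ and $R$, Lemma \ref{lem:lsc} shows that $\one_{\{\|\nabla G(\rho_t^n)\|_2\le R\}}\|\rho^n_t-\rho_t\|_1\to0$. The set of times where the indicator vanishes has measure at most $C/R^2$. Hence $\rho^n\to\rho$ in $L^1(\Omega\times(0,T))$. It follows that $\sqrt{\rho^n}\to\sqrt\rho$ in $L^2$, and that $G(\rho^n)-G(\lambda_n)\rightharpoonup G(\rho)-G(\lambda)$ in $L^2(0,T;\Wz)$. So the fluxes converge weakly in $L^1$ to $\sqrt\rho\,\nabla G(\rho)$. By \eqref{eq:w}, $\rho$ is a weak solution.
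\end{proof}

\begin{lemma}\label{lem:bounded}
Assume \eqref{M}. Every weak solution with $\cF(\mu_0)<\infty$ satisfies $\sup_{t\in[\tau,T]}\|\rho_t\|_\infty<\infty$ for all $\tau\in(0,T]$.
\end{lemma}

\begin{proof}
We use De Giorgi's iteration. For $k>\lambda$ and $s\le t$, Proposition \ref{prop:chain} with $\vv=-\bw$ gives
\begin{equation}\label{eq:level}
\int F_k(\rho_t)\,dx+\int_s^t\big\|\nabla(G(\rho_r)-G(k))_+\big\|_2^2\,dr=\int F_k(\rho_s)\,dx .
\end{equation}
For $\Lambda>1+G(\lambda)$, set $k_n=G^{-1}(\Lambda(2-2^{-n}))$, $t_n=\tau(1-2^{-n})$ and $E_n=\int F_{k_n}(\rho_{t_n})dx$. By \eqref{eq:level}, there is $t\in(t_n,t_{n+1})$ such that $f=(G(\rho_t)-G(k_n))_+$ belongs to $\Wz$ and $\|\nabla f\|_2^2\le2^{n+1}E_n/\tau$. On $\{\rho_t>k_{n+1}\}$ we have $1\le G(\rho_t)\le2^{n+2}f$. By \eqref{eq:level}, Lemma \ref{lem:Theta}(iv) and Sobolev's inequality,
\[
E_{n+1}\le\int_{\{\rho_t>k_{n+1}\}}F(\rho_t)\,dx\le C2^{np}\|f\|_p^p\le C\tau^{-p/2}4^{np}E_n^{p/2},
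\]
with $C$ independent of $\Lambda$. As $p/2>1$, this implies $E_n\to0$ if $E_0$ is small enough. That is the case for large $\Lambda$, since $E_0\le\int_{\{G(\rho_0)>\Lambda\}}F(\rho_0)dx$. With $k=G^{-1}(2\Lambda)$ and $t\ge\tau$, we then have $\int F_k(\rho_t)dx\le E_n$ for every $n$. Hence $\rho_t\le k$ a.e.
\end{proof}

\end{document}
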